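# Fast collisions of arbitrary strength between pulsed optical beams in a linear medium with cubic loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fast collisions of two pulsed optical beams coupled by nondegenerate two-photon absorption. The existing theory, due to Peleg and Huynh, is of first order in the collision strength and has no error estimate. We remove both limitations. We give closed formulas for the outgoing fields and the amplitude shift that hold at any collision strength and include the depletion of both beams. We prove that their relative error is at most of order $1/|\Delta\beta_1|$, uniformly in the propagation distance, where $\Delta\beta_1$ is the difference between the first-order dispersion coefficients. The formulas are the first term of a complete asymptotic expansion, and we calculate the next term of the amplitude shift explicitly. For Gaussian pulsed-beams, we prove that the graph of the amplitude shift vs $\Delta\beta_1$ has local minima at every strength, and we determine when the first-order prediction for their position remains valid. We also show that such minima occur in spatial dimension 2, where first-order theory excludes them.

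**Keywords:** Pulsed optical beams, two-photon absorption, beam collisions

## I. Introduction

When two optical pulses with different group velocities cross in a medium with two-photon absorption (2PA), each removes energy from the other. This degrades multisequence transmission, but it also lets one beam reshape another. In both settings one wants explicit formulas for a single collision, together with conditions under which they hold.

Peleg, Nguyen, and Huynh developed a perturbation theory for such collisions in spatial dimension 1 [1] and extended it to higher dimensions [2]. Peleg and Huynh [3] used it to design strong collisions between pulsed-beams. They found that the graph of the amplitude shift vs $\Delta\beta_1$ can have two local minima instead of the usual funnel shape, and attributed this effect to spatial dimension 3 alone. Recent work on soliton collisions with cubic loss also treats the loss as a weak perturbation [4].

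The theory of Ref. [3] has two limitations. First, it keeps only the first power of an optical depth that reaches 0.886 in one of its examples. The reported errors in its main examples lie between about 12% and 24%. Second, as its authors point out, the conditions for the validity of its approximations were not known.

Related results are available in other regimes. Without second-order dispersion and diffraction, the intensities obey a classical solvable system. Up to signs, it is the system of Frantz and Nodvik for a saturable medium [5], of backward Raman scattering [6], and of the predator–prey model studied by Yoshikawa and Yamaguti [7] and solved by Hasimoto [8]. We use this known solution as our starting point. With dispersion, Li, Nishii, Sagawa, and Sunagawa [9] analyzed the same loss terms for small data in dimension 1. Rigorous high-velocity limits go back to Enss and Weder [10], and Masaki and Zhao [11] recently obtained one for a localized nonlinearity. In those limits the accumulated interaction tends to zero, whereas here it stays of order one.

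In the current paper we obtain three results for the full propagation model of Ref. [3].

1. For sufficiently fast collisions of arbitrary strength, the solution exists at all distances and has an asymptotic expansion to every order in $1/|\Delta\beta_1|$. The leading term is explicit, and the error bound is uniform in distance (Theorem 1).
2. The first two terms of the amplitude shift are explicit (Theorem 2). The formulas of Ref. [3] are the linearization of our leading term.
3. The local minima exist at every strength in dimension 3, and also appear for strong collisions in dimension 2 (Theorem 3).

As in Ref. [3], Kerr nonlinearity and degenerate 2PA are not included in the model.

Section II presents the general theory, and Section III treats Gaussian beams. Section IV compares the formulas with the simulation results published in Ref. [3]. Section V contains our conclusions. The proofs are in Appendices A–C.

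## II. Theoretical predictions for collisions of arbitrary strength

### A. Introduction

The dimensionless model of Ref. [3] is

$$
\begin{aligned}
i\partial_z\psi_1+L_1\psi_1&=-2i\epsilon_3|\psi_2|^2\psi_1,\\
i\partial_z\psi_2+i\Delta\beta_1\partial_t\psi_2+L_2\psi_2&=-2i\epsilon_3|\psi_1|^2\psi_2 .
\end{aligned}\tag{1}
$$

Here $\psi_j$ are the electric fields, $z$ is distance, $t$ is time, and $\epsilon_3>0$ is the cubic loss coefficient. We write $X=(X_1,\dots,X_n)=(t,\mathbf r)$, where $\mathbf r$ is the transverse position. The spatial dimension is $n=3$ for a bulk medium and $n=2$ for a planar waveguide. Second-order dispersion and diffraction are described by

$$
L_j=\sum_{a=1}^n b_{ja}\partial_a^2 ,\tag{2}
$$

where the $b_{ja}$ are nonzero real constants of either sign. In the notation of Ref. [3], $b_{11}=-\mathrm{sgn}(\tilde\beta_{21})$, $b_{21}=\beta_{22}$, and the transverse coefficients are $d_{2j}$.

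By reflecting $t$, we may assume $\Delta\beta_1>0$. At $z=0$ the beams are centered at $t=0$ and $t=t_{20}<0$, so the collision distance is $z_c=|t_{20}|/\Delta\beta_1$. We define

$$
\delta=\frac1{\Delta\beta_1},\qquad \kappa=\frac{4\epsilon_3}{\Delta\beta_1},\qquad \zeta=z-z_c,\qquad s=\zeta/\delta .\tag{3}
$$

The parameter $\delta$ is small, but **the collision strength $\kappa$ need not be small**. Rescaling the fields shows that a large $\kappa$ is equivalent to weak loss with intense beams.

We remove the linear propagation by writing

$$
\psi_j=U_ju_j,\qquad U_1=e^{i\zeta L_1},\qquad U_2=e^{i\zeta L_2-s\partial_t}.\tag{4}
$$

Equation (1) is then equivalent to

$$
\partial_su_j=-\tfrac{\kappa}{2}N_j(s,\delta s;u),\qquad N_1(s,\zeta;u)=U_1^{-1}\big(|U_2u_2|^2\,U_1u_1\big),\tag{5}
$$

where $N_2$ is obtained by exchanging the indices. The launch point is $s_0=-|t_{20}|$. The initial values $f_j=u_j(s_0)$ are the fields that the beams would have at $z_c$ in the absence of loss. We assume that they are Schwartz functions.

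### B. The nonperturbative approach and its predictions for a general initial condition

#### 1. The fields in the collision interval

Setting $\delta=0$ in Eq. (5) at fixed $\kappa$, and suppressing $\mathbf r$, we obtain

$$
\begin{aligned}
\partial_sw_1(t,s)&=-\tfrac\kappa2|w_2(t-s,s)|^2w_1(t,s),\\
\partial_sw_2(\tau,s)&=-\tfrac\kappa2|w_1(\tau+s,s)|^2w_2(\tau,s).
\end{aligned}\tag{6}
$$

Here $\tau=t-s$ is time in the frame of beam 2. Following Refs. [5–8], we introduce

$$
P(t)=\kappa\!\int_{-\infty}^t\!|f_1|^2dt',\qquad Q(\tau)=\kappa\!\int_\tau^\infty\!|f_2|^2d\tau',\qquad D(t,\tau)=e^{P(t)}+e^{Q(\tau)}-1 .\tag{7}
$$

The solution of Eq. (6) that tends to $f$ as $s\to-\infty$ is

$$
w_1=f_1(t)\left[\frac{e^{P(t)}}{D(t,t-s)}\right]^{1/2},\qquad w_2=f_2(\tau)\left[\frac{e^{Q(\tau)}}{D(\tau+s,\tau)}\right]^{1/2}.\tag{8}
$$

Indeed, $-\partial_\tau\ln D=\kappa|w_2|^2$ and $\partial_t\ln D=\kappa|w_1|^2$. We define the optical depths

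$$
F_j(\mathbf r)=\kappa\int_{-\infty}^\infty|f_j|^2dt,\qquad D_\infty=e^{F_1}+e^{F_2}-1 .\tag{9}
$$

As $s\to+\infty$, $w_j$ tends to

$$
f_j^+=T_jf_j,\qquad T_1=\big[1+(e^{F_2}-1)e^{-P}\big]^{-1/2},\qquad T_2=\big[1+(e^{F_1}-1)e^{-Q}\big]^{-1/2}.\tag{10}
$$

#### 2. The error bound and the fields in the post-collision interval

Let $\|f\|_k^2=\sum_Z\|Zf\|_{L^2}^2$, where $Z$ runs over all ordered products of at most $k$ of the operators $X_a$ and $\partial_a$. A set of Schwartz functions is bounded if each of these norms is bounded on it. For example, fixed launch profiles give a bounded set of $f$ when $z_c$ ranges over a bounded interval.

**Theorem 1.** *Let $n=2$ or $3$. Fix a bounded set $\mathcal B$ of pairs of Schwartz functions, any $\kappa_0>0$, and integers $k\ge8$, $p\ge0$, $m\ge1$. There are $\delta_0,C>0$ with the following property. If $f\in\mathcal B$, $0<\kappa\le\kappa_0$, $\delta\le\delta_0$, and $|t_{20}|\ge1/\delta_0$, then the solution of Eq. (1) exists for all $z\ge0$, the limit $u(+\infty)$ exists in $\|\cdot\|_k$, and*

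$$
\sup_{s\ge s_0}\Big\|u(s)-w(s)-\sum_{q=1}^p\delta^qw^{(q)}(s)\Big\|_k\le C\kappa\big(\delta^{p+1}+|t_{20}|^{-m}\big).\tag{11}
$$

*The corrections $w^{(q)}$ depend on $f$ and $\kappa$ but not on $\delta$ or $t_{20}$. They satisfy $\|w^{(q)}\|_k\le C\kappa$ and are given by quadratures.*

The proof is in Appendix A, and the quadratures are in Appendix B. The term $|t_{20}|^{-m}$ accounts for the overlap of the beams at launch.

A direct Gronwall estimate does not prove the theorem. It produces a factor $\exp(C\epsilon_3z)$, and $\epsilon_3=\kappa/(4\delta)$ is large. We instead combine the separation of the beams with the sign of the loss to obtain a growth rate that is integrable in $s$.

Write $\langle x\rangle=(1+x^2)^{1/2}$. For $s\ge1$, the case $p=0$ gives

$$
\|\psi_j-U_jf_j^+\|_{L^2}+\langle\zeta\rangle^{n/2}\|\psi_j-U_jf_j^+\|_{L^\infty}\le C\kappa\big(\delta+|t_{20}|^{-m}+s^{-m}\big).\tag{12}
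$$

Thus the outgoing field is found by propagating linearly to $z_c$, multiplying by $T_j$, and propagating linearly again. The collision-induced change is of order $\kappa$, so its relative error in a complete collision is $O(\delta)$.

Expanding $T_1=1-F_2/2+O(\kappa^2)$ recovers the shape change of Ref. [3]. The relative error of that formula is therefore $O(\kappa+\delta)$, which supplies its missing validity condition.

#### 3. The amplitude shift

Let $E_j=\|f_j\|_{L^2}^2$. By Eq. (1), the two beams lose the same energy $\mathcal E$ between $z=0$ and $z=\infty$. We define the shift of the initial amplitude $A_j$ through the energy:

$$
\Delta A_j^{(c)}=A_j\big[(1-\mathcal E/E_j)^{1/2}-1\big].\tag{13}
$$

To first order this agrees with the definition in Ref. [3].

Using $P$ as the integration variable gives $\kappa\int|f_1^+|^2dt=\ln D_\infty-F_2$. This is the Frantz–Nodvik law [5], with beam 2 in the role of the absorber. The decrease of either optical depth is therefore

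$$
\Lambda(F_1,F_2)=F_1+F_2-\ln D_\infty=-\ln\big[1-(1-e^{-F_1})(1-e^{-F_2})\big].\tag{14}
$$

For the next order, let $I_j=|w_j|^2$, and let $\mathbf J_j$ have components $2b_{ja}\,\mathrm{Im}(\bar w_j\partial_aw_j)$. Quantities with index 1 are evaluated at $t$, those with index 2 at $\tau$, and $s=t-\tau$. With gradients taken at fixed $s$, define

$$
S_1=-\kappa s\,(\mathbf J_1\!\cdot\!\nabla I_2-I_1\nabla\!\cdot\!\mathbf J_2),\qquad S_2=-\kappa s\,(\mathbf J_2\!\cdot\!\nabla I_1-I_2\nabla\!\cdot\!\mathbf J_1).\tag{15}
$$

**Theorem 2.** *Under the assumptions of Theorem 1,*

$$
\mathcal E=\mathcal E_0+\delta\,\mathcal E_1+O\big(\kappa\delta^2+\kappa|t_{20}|^{-m}\big),\qquad \mathcal E_0=\frac1\kappa\int\Lambda(F_1,F_2)\,d\mathbf r,\tag{16}
$$

*where*

$$
\mathcal E_1=\int\frac{d\mathbf r}{D_\infty}\iint dt\,d\tau\,\Big[\big(e^{F_1}-e^{P(t)}\big)S_2-\big(e^{F_1}+e^{Q(\tau)}-1\big)S_1\Big].\tag{17}
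$$

The proof is in Appendix B. If both $f_j$ have constant phase, then $\mathbf J_j=0$ and $\mathcal E_1=0$. If both are even in time, the $O(\kappa)$ part of the integrand is odd under $(t,\tau)\to(-t,-\tau)$, so $\mathcal E_1=O(\kappa^2)$.

To leading order in $\delta$, the amplitude shift is

$$
\Delta A_1^{(c)}=A_1\big[(1-\eta)^{1/2}-1\big],\qquad \eta=\frac{\int\Lambda(F_1,F_2)\,d\mathbf r}{\int F_1\,d\mathbf r}.\tag{18}
$$

The result of Ref. [3] is $-A_1\eta_{\rm lin}/2$, where $\eta_{\rm lin}=\int F_1F_2\,d\mathbf r/\int F_1\,d\mathbf r$. Since $T_1^2\ge e^{-F_2}$, we have $\Lambda\le F_1(1-e^{-F_2})$. Jensen's inequality then gives $\eta\le1-e^{-\eta_{\rm lin}}$. For $\eta_{\rm lin}>0$ it follows that

$$
1-(1-\eta)^{1/2}\le1-e^{-\eta_{\rm lin}/2}<\eta_{\rm lin}/2 .\tag{19}
$$

Hence first-order theory always overestimates the size of the shift in the fast collision limit.

### C. Predictions for a separable initial condition

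Suppose that each launch profile is a product of a temporal and a transverse function. Linear propagation conserves the $L^2$ norm of the temporal factor, and $F_j$ depends on that factor only through this norm. The amplitude shift (18) is therefore independent of the temporal shapes at fixed energies. This extends the universality found in Refs. [2,3] to every collision strength.

The preservation of the temporal shape found in Ref. [3] does not extend. Where $F_2>0$, the factor $T_1$ increases across the pulse, and

$$
\frac{T_1^2(+\infty,\mathbf r)}{T_1^2(-\infty,\mathbf r)}=e^{\Lambda(F_1,F_2)} .\tag{20}
$$

The edge that meets beam 2 first is attenuated more, because the other edge meets a depleted beam. For weak collisions this effect is of order $\kappa^2$.

## III. Collision setups with Gaussian pulsed-beams

### A. Calculation of $\Delta A_1^{(c)}$

Let all transverse coefficients equal $d>0$. With $t_{10}=0$, take

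$$
\psi_j(t,\mathbf r,0)=A_j\exp\Big[-\frac{(t-t_{j0})^2}{2W_{j0}^{(t)2}}-\frac{r^2}{2W_{j0}^2}\Big].
$$

For $n=3$, linear propagation to $z_c$ gives

$$
F_j=a_je^{-r^2/W_j^2},\qquad W_j^2=W_{j0}^2+\frac{4d^2z_c^2}{W_{j0}^2},\qquad a_j=\frac{\kappa E_j}{\pi W_j^2},\tag{21}
$$

where $E_j=\pi^{3/2}A_j^2W_{j0}^{(t)}W_{j0}^2$. With $\mu=W_1^2/W_2^2$,

$$
\eta=\frac1{a_1}\int_0^1\Lambda(a_1y,a_2y^\mu)\frac{dy}y,\qquad \eta_{\rm lin}=\frac{a_2}{1+\mu}.\tag{22}
$$

The function $g=\partial\Lambda/\partial F_1=(e^{F_2}-1)/D_\infty$ obeys $\partial g/\partial F_1=-g(1-g)$. Thus $|\partial^3\Lambda/\partial F_1^3|\le g\le F_2$. Taylor expansion in $F_1$ and termwise integration give

$$
\eta=\sum_{l=1}^\infty\frac{(-1)^{l+1}a_2^l}{l!}\left[\frac1{1+l\mu}-\frac{a_1}2\,\frac{2^l-1}{2+l\mu}\right]+R_\eta,\qquad |R_\eta|\le\frac{a_1^2a_2}{6(3+\mu)}.\tag{23}
$$

### B. The fractional intensity reduction factor

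At leading order in $\delta$, the fraction of the intensity of beam 1 removed by the collision is

$$
\Delta I_1^{(r)}(t,\mathbf r,z_c^+)=1-T_1^2=\frac{e^{F_2}-1}{e^{F_2}+e^{P}-1}.\tag{24}
$$

The first-order value is $F_2$, which led Ref. [3] to restrict its designs to $F_2<1$. Equation (24) needs no such restriction.

By Eq. (20), $1\le T_1e^{F_2/2}\le e^{\Lambda/2}$. When $a_1\ll1$, we may therefore replace $T_1$ by $e^{-F_2/2}$. We expand this exponential in Gaussians and propagate each term. In two transverse dimensions, propagation multiplies the axial value of $e^{-\gamma r^2}$ by $(1+4id\gamma\zeta)^{-1}$. On the axis this gives

$$
\Delta I_1^{(r)}=1-\left|\sum_{l=0}^\infty\frac{(-a_2/2)^l}{l!\,(1+il\vartheta)}\right|^2,\qquad \vartheta=\frac{4d\zeta}{W_2^2}\,\frac{W_{10}^2+2idz_c}{W_{10}^2+2idz}.\tag{25}
$$

The terms $l=0,1$ reproduce the improved prediction of Ref. [3].

### C. Local minima of the amplitude shift

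We now vary $\Delta\beta_1$ at fixed $\epsilon_3$ and fixed launch conditions. Define

$$
v_*=\frac{2d|t_{20}|}{W_{10}W_{20}},\qquad \nu=\frac{v_*}{\Delta\beta_1},\qquad \kappa_*=\frac{4\epsilon_3}{v_*}.\tag{26}
$$

Then $\kappa=\kappa_*\nu$, $W_1^2=W_{10}^2+\nu^2W_{20}^2$, and $W_2^2=W_{20}^2+\nu^2W_{10}^2$. A maximum of the energy loss is a minimum of $\Delta A_1^{(c)}$.

In first-order theory, the loss for $n=3$ is proportional to $\nu/(1+\nu^2)$, which places the minimum at $\Delta\beta_1=v_*$ [3]. For $n=2$ the loss is proportional to $\nu/(1+\nu^2)^{1/2}$, which has no extremum.

**Theorem 3.**

*(a) Let $n=3$. For every $\kappa_*>0$, $\mathcal E_0$ attains a maximum on $0<\nu<\infty$. If $E_1=E_2$ or $W_{10}=W_{20}$, the maximum is attained only at $\nu=1$. Otherwise $\nu=1$ is not a critical point, and $\mathcal E_0'(1)$ has the sign of $(E_2-E_1)(W_{10}-W_{20})$.*

*(b) Let $n=2$, $W_{20}<W_{10}$, and $E_2\le E_1$. For all sufficiently large $\kappa_*$, $\mathcal E_0$ has a local maximum in $0<\nu<2$.*

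*(c) In both cases, at fixed $\kappa_*$ and for sufficiently large $|t_{20}|$, the exact amplitude shift of Eq. (1) has a local minimum as a function of $\Delta\beta_1$. In case (a), the threshold for $|t_{20}|$ is uniform over $0<\kappa_*\le\kappa_0$, so the conclusion also holds at fixed $\epsilon_3$.*

The proof is in Appendix C. Reflection of $t$ gives the second minimum at negative $\Delta\beta_1$.

The mechanism in (b) is saturation. A very strong collision removes the smaller of the two fluences at each transverse position. The loss is then greatest when one profile fits under the other, as it does at $\nu=1$, where the widths coincide.

## IV. Comparison with published numerical simulations

We carried out no simulations. The theoretical values below are partial sums of Eqs. (23) and (25), and the simulation values are quoted from the text of Ref. [3].

Both setups of Ref. [3] have $|t_{20}|=20$, $A_1=1$, $W_{10}^{(t)}=1$, and $W_{20}^{(t)}=5$. The values of $(\epsilon_3,A_2,W_{10},W_{20},d)$ are $(0.12,2,5,0.5,0.06)$ in the localized setup 1 and $(0.25,1.3,3,2,1)$ in the nonlocalized setup 2.

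### A. The intensity reduction factor

In setup 1 with $\Delta\beta_1=50$ and $z=2z_c$, we have $a_1=0.0170$, $a_2=0.3282$, and $\vartheta\simeq0.370$. The axial values are:

| Method | $\Delta I_1^{(r)}$ |
|---|---|
| First-order formula of Ref. [3] | 0.288 |
| Improved formula of Ref. [3] | 0.265 |
| Equation (25) | 0.251 |
| Simulation in Ref. [3] | 0.248 |

### B. The amplitude shift

Reference [3] reports upper bounds on the difference between its formula and its simulations, relative to the formula. We compare these with the relative gap between its formula and Eq. (18). We assume that the simulated amplitude was extracted from the energy, as in Eq. (13).

| Setup | $\Delta\beta_1$ | $a_1$ | $a_2$ | $\mu$ | First order | Eq. (18) | Gap | Reported bound (range of $\Delta\beta_1$) |
|---|---|---|---|---|---|---|---|---|
| 1 | 30 | 0.02836 | 0.5145 | 90.71 | −0.002805 | −0.002456 | 12.5% | 12.2% (30–60) |
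| 2 | 30 | 0.05781 | 0.4493 | 2.069 | −0.07319 | −0.06544 | 10.6% | 10.5% (30–60) |
| 1 | 10 | 0.08508 | 0.8855 | 52.04 | −0.008347 | −0.006626 | 20.6% | 19.4% (6–30) |

If the first two bounds are attained at the slowest collision in their range, Eq. (18) reduces errors of 12.2% and 10.5% to about 0.3% and 0.1%. In the third row the gap exceeds the bound by 1.2 percentage points, which is consistent with the larger value of $\delta$.

## V. Conclusions

We showed that a fast collision of any fixed strength acts on the two pulsed-beams through the explicit factors (10). We proved an error bound that is uniform in distance, constructed the corrections to every order in $1/|\Delta\beta_1|$, and found the first correction to the amplitude shift.

The universality of the amplitude shift and the existence of its local minima survive at arbitrary strength. The preservation of the temporal shape and the funnel shape in dimension 2 do not. For circular Gaussian beams in dimension 3, the first-order position of the minima survives precisely when the beams have equal energies or equal initial widths.

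The constants in Theorem 1 depend on $\kappa_0$ and on the profiles, and we have not evaluated them. The theorem therefore gives the order of the error, but not a numerical bound at a particular $\Delta\beta_1$.

## Appendix A: Proof of Theorem 1

We use the standard Galilean operators [12] and the usual scheme of a residual estimate followed by a stability estimate (see, e.g., Ref. [13]). The sign of a dissipative nonlinearity was used in weighted energy estimates for a single equation in Ref. [14].

Let $\Sigma^k$ be the Hilbert space with norm $\|\cdot\|_k$ and inner product $(\cdot,\cdot)_k$. In steps 1 and 2, $s$ and $\zeta$ are independent real parameters, and the constants depend on neither.

### 1. Linear estimates

Let $G_{ja}=U_jX_aU_j^{-1}$. Explicitly, $G_{ja}=X_a+2ib_{ja}\zeta\partial_a$, except that $t$ is replaced by $t-s$ when $j=2$. We write $\Gamma_j^l$ for any product of $l$ of the operators $G_{ja}$ and $\partial_a$. Then $\Gamma_j^lU_jf=U_jZf$, where $Z$ is the corresponding product of the $X_a$ and $\partial_a$. We need four facts.

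(i) We have $\|U_jf\|_{L^\infty}\le C\langle\zeta\rangle^{-n/2}\|f\|_2\le C\langle\zeta\rangle^{-1}\|f\|_2$, where $\|\cdot\|_2$ is the $\Sigma^2$ norm. For $|\zeta|\le1$ this is the embedding $H^2\subset L^\infty$. For $|\zeta|\ge1$ it follows from the kernel bound $C|\zeta|^{-n/2}$ and from $\|f\|_{L^1}\le C\|f\|_2$.

(ii) Put $\theta_1=t/\langle\zeta\rangle$ and $\theta_2=(t-s)/\langle\zeta\rangle$. Then

$$
\theta_jU_jf=U_j\big[\langle\zeta\rangle^{-1}(t-2ib_{j1}\zeta\partial_t)f\big].
$$

Thus multiplication by $\theta_j$ costs one index in the norm of $f$, uniformly in $s$ and $\zeta$. Multiplication by $\Theta_j=1+\theta_j^2$ costs two.

(iii) Put $\omega^2=\langle\zeta\rangle^2/(\langle\zeta\rangle^2+s^2)$. Since $\theta_1-\theta_2=s/\langle\zeta\rangle$,

$$
1\le2\omega^2\Theta_1\Theta_2,\qquad \omega^2\langle\zeta\rangle^{-2}\le\langle s\rangle^{-2}.
$$

(iv) Direct calculation gives the product rule

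$$
G_{1a}(\varphi\bar\chi\xi)=\varphi\bar\chi\,G_{1a}\xi+\frac{b_{1a}}{b_{2a}}\big[(G_{2a}\varphi)\bar\chi-\varphi\,\overline{G_{2a}\chi}\big]\xi .
$$

### 2. Estimates for the loss term

Define $M(f,g,h)=U_1^{-1}(U_2f\;\overline{U_2g}\;U_1h)$, so that $N_1=M(u_2,u_2,u_1)$.

**Lemma.** *For $k\ge8$ and integers $m\ge0$,*

$$
\|M(f,g,h)\|_k\le C\omega^{2m}\langle\zeta\rangle^{-2}\|f\|_{k+2m}\|g\|_{k+2m}\|h\|_{k+2m},\tag{A1}
$$

$$
\|M(f,g,h)\|_k\le C\langle s\rangle^{-2}\|f\|_k\|g\|_k\|h\|_{k+2},\tag{A2}
$$

$$
\mathrm{Re}\,\big(M(f,f,h),h\big)_k\ge-C\langle s\rangle^{-2}\|f\|_k^2\|h\|_k^2 .\tag{A3}
$$

*The same bounds hold with the two beams exchanged.*

*Proof.* Let $\varphi=U_2f$, $\chi=U_2g$, and $\xi=U_1h$. By (iv), for $l\le k$ the function $\Gamma_1^l(\varphi\bar\chi\xi)$ is a linear combination, with constant coefficients, of terms

$$
\mathcal T=\Gamma_2^{l_1}\varphi\;\overline{\Gamma_2^{l_2}\chi}\;\Gamma_1^{l_3}\xi,\qquad l_1+l_2+l_3=l .
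$$

We estimate a factor with the largest $l_i$ in $L^2$. The other two have $l_i\le k/2$, and we estimate them in $L^\infty$ by (i). This produces the factor $\langle\zeta\rangle^{-2}$. Multiplying first by $(2\omega^2\Theta_1\Theta_2)^m\ge1$ and using (ii) gives (A1).

Next take $m=1$. Attach $\Theta_1$ to the third factor, and attach $\Theta_2$ to one of the first two factors that is estimated in $L^\infty$. Any factor in $L^\infty$ then requires an index of at most $k/2+4\le k$. Therefore

$$
\|\mathcal T\|_{L^2}\le C\langle s\rangle^{-2}\|f\|_k\|g\|_k\|h\|_{\max(k,\,l_3+2)} ,\tag{A4}
$$

which proves (A2).

For (A3), set $\chi=\varphi$ and pair $\Gamma_1^l(|\varphi|^2\xi)$ with $\Gamma_1^l\xi$. There are three kinds of terms.

- Terms with $l_1+l_2\ge2$ have $l_3+2\le k$ and are controlled by (A4).
- The single term with $l_1+l_2=0$ contributes the nonnegative integrand $|\varphi|^2|\Gamma_1^l\xi|^2$.
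- The terms with $l_1+l_2=1$ contribute an integrand of modulus at most

$$
C|\varphi||\Gamma_1^l\xi|\sum|\Gamma_2^1\varphi||\Gamma_1^{l-1}\xi|\le|\varphi|^2|\Gamma_1^l\xi|^2+C\sum|\Gamma_2^1\varphi|^2|\Gamma_1^{l-1}\xi|^2 .
$$

The first part on the right is absorbed by the nonnegative integrand. By (i)–(iii), the integral of each remaining part is at most

$$
C\omega^2\|\Theta_2^{1/2}\Gamma_2^1\varphi\|_{L^\infty}^2\|\Theta_1^{1/2}\Gamma_1^{l-1}\xi\|_{L^2}^2\le C\langle s\rangle^{-2}\|f\|_4^2\|h\|_k^2 .
$$

Summing over the products $\Gamma_1^l$ proves (A3). ∎

### 3. Construction of the corrections

From now on, constants may depend on $\mathcal B$, $\kappa_0$, and the integer indices. All derivatives of $P$ and $Q$ are bounded, and $D\ge1$. Hence $w(s)$ is bounded in every $\Sigma^k$, uniformly in $s$.

At $\zeta=0$ we have $\omega=\langle s\rangle^{-1}$. By (A1), $\|\partial_sw\|_k\le C\kappa\langle s\rangle^{-m}$ for every $m$. Thus $w(s)$ approaches $f$ and $f^+$ at the rate $O(\kappa|s|^{-m})$ as $s\to-\infty$ and $s\to+\infty$, respectively.

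Insert $\sum_q\delta^qw^{(q)}$, with $w^{(0)}=w$, into Eq. (5), and expand in $\zeta=\delta s$. At order $\delta^q$, $q\ge1$, we obtain

$$
\partial_sw^{(q)}=-\tfrac\kappa2\big[\mathcal A(s)w^{(q)}+Y^{(q)}\big],\qquad w^{(q)}(-\infty)=0 .\tag{A5}
$$

Here $\mathcal A$ is the real-linear operator whose first component is

$$
(\mathcal Ah)_1=M(w_2,w_2,h_1)+M(w_2,h_2,w_1)+M(h_2,w_2,w_1)\qquad(\zeta=0).
$$

The source $Y_1^{(q)}$ is a finite linear combination of terms $s^l\partial_\zeta^lM|_{\zeta=0}$, evaluated on coefficients of order lower than $q$. The second components are analogous.

A $\zeta$ derivative applies $\pm iL_j$ to $M$ or to one of its arguments. Hence $\partial_\zeta^lM$ obeys (A1) with $2l$ additional indices. If the lower coefficients are bounded in every $\Sigma^k$, then $Y^{(q)}$ decays faster than any power of $|s|$ in every $\Sigma^k$.

By (A1) with $m=0$, $\mathcal A$ is bounded on $\Sigma^k$. By (A2) and (A3), $\mathrm{Re}(\mathcal Ah,h)_k\ge-C\langle s\rangle^{-2}\|h\|_k^2$. The forward solution operator of the homogeneous part of Eq. (A5) is therefore uniformly bounded, and Duhamel's integral from $-\infty$ converges. By induction on $q$, for all $k$ and $m$,

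$$
\|w^{(q)}\|_k\le C\kappa,\qquad \|\partial_sw^{(q)}\|_k\le C\kappa\langle s\rangle^{-m}.\tag{A6}
$$

The second bound follows from the first, Eq. (A5), and (A1).

### 4. The residual

Let $\tilde u=\sum_{q=0}^p\delta^qw^{(q)}$ and $R=\partial_s\tilde u+\frac\kappa2N(s,\delta s;\tilde u)$. We claim that

$$
\|R(s)\|_k\le C\kappa\,\delta^{p+1}\langle s\rangle^{-2}\qquad\text{for all }s .\tag{A7}
$$

For $|s|\le1/\delta$, apply Taylor's theorem in $\zeta$. The terms of order at most $\delta^p$ cancel by Eqs. (6) and (A5). Since $\omega^2\le2\langle s\rangle^{-2}$ for $|\zeta|\le1$, the remaining terms are bounded by $C\kappa\delta^{p+1}\langle s\rangle^{p+1-2m}$ for any $m$.

For $|s|\ge1/\delta$ and $\zeta=\delta s$, we have $\omega^2\le2\delta^2$. Then (A1) with $m=p+2$, together with (iii), gives $\|N\|_k\le C\delta^{2p+2}\langle s\rangle^{-2}$. Also $\|\partial_s\tilde u\|_k\le C\kappa\langle s\rangle^{-p-3}\le C\kappa\delta^{p+1}\langle s\rangle^{-2}$. This proves (A7).

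### 5. Stability

The right-hand side of Eq. (5) is continuous in $s$. By (A1) with $m=0$, it is locally Lipschitz on $\Sigma^k$. A unique solution therefore exists for as long as its norm stays bounded.

Put $h=u-\tilde u$. Then

$$
N_1(u)-N_1(\tilde u)=M(u_2,u_2,h_1)+M(u_2,h_2,\tilde u_1)+M(h_2,\tilde u_2,\tilde u_1),
$$

and similarly for $N_2$. We apply (A3) to the first term and (A2) to the other two. The two extra indices in (A2) fall only on $\tilde u$, which is bounded in every norm. As long as $\|h\|_k\le1$, we obtain

$$
\frac{d}{ds}\|h\|_k^2\le C\kappa\langle s\rangle^{-2}\big(\|h\|_k^2+\delta^{p+1}\|h\|_k\big).
$$

Step 3 gives $\|h(s_0)\|_k\le C\kappa|t_{20}|^{-m}$. Since $\int\langle s\rangle^{-2}ds=\pi$, Gronwall's inequality yields

$$
\|h(s)\|_k\le C\kappa\big(\delta^{p+1}+|t_{20}|^{-m}\big).
$$

For small $\delta_0$ the right-hand side is below $1/2$. Hence $\|h\|_k$ never reaches 1, the solution is global, and Eq. (11) holds.

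Applying this result with $k+2$ in place of $k$, and then using (A2), gives

$$
\|\partial_su\|_k\le C\kappa\langle s\rangle^{-2}.\tag{A8}
$$

Thus $u(+\infty)$ exists. Equation (12) follows from Eq. (11), the rate of convergence of $w$ to $f^+$, and (i). ∎

## Appendix B: The corrections and the proof of Theorem 2

Fix $q\ge1$ and $\mathbf r$. Put $\rho_j=2\,\mathrm{Re}(\bar w_jw_j^{(q)})$ and $S_j=-\kappa\,\mathrm{Re}(\bar w_jY_j^{(q)})$, regarded as functions of $(t,\tau)$ with $s=t-\tau$. Equations (6) and (A5) give

$$
-\partial_\tau\rho_1=-\kappa(I_2\rho_1+I_1\rho_2)+S_1,\qquad \partial_t\rho_2=-\kappa(I_2\rho_1+I_1\rho_2)+S_2 .\tag{B1}
$$

The boundary conditions are $\rho_1\to0$ as $\tau\to+\infty$ and $\rho_2\to0$ as $t\to-\infty$.

Fix a point $(t_1,\tau_1)$, and define

$$
\gamma_1(\tau)=e^{P(t_1)}+e^{Q(\tau)}-1,\qquad \gamma_2(t)=e^{P(t_1)}-e^{P(t)} .
$$

These satisfy $\gamma_1-\gamma_2=D$, $\gamma_1'=-\kappa DI_2$, and $\gamma_2'=-\kappa DI_1$. The coupling terms in Eq. (B1) therefore cancel in the combination

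$$
-\partial_\tau(\gamma_1\rho_1)-\partial_t(\gamma_2\rho_2)=\gamma_1S_1-\gamma_2S_2 .
$$

Integrating over $t<t_1$ and $\tau>\tau_1$, and using $\gamma_2(t_1)=0$, we find

$$
D(t_1,\tau_1)\int_{-\infty}^{t_1}\rho_1(t,\tau_1)\,dt=\int_{-\infty}^{t_1}\!dt\int_{\tau_1}^\infty\!d\tau\,(\gamma_1S_1-\gamma_2S_2).\tag{B2}
$$

Dividing by $D$ and differentiating in $t_1$ gives $\rho_1$. The second equation in (B1) is then a scalar linear ordinary differential equation for $\rho_2$. Once both $\rho_j$ are known, each component of Eq. (A5) is also such an equation, because $(\mathcal Aw^{(q)})_1=I_2w_1^{(q)}+\rho_2w_1$. Thus every correction is given by quadratures.

For $q=1$ we have $Y_1^{(1)}=s\,\partial_\zeta N_1(s,0;w)$. The continuity equation for linear propagation gives

$$
\partial_\zeta N_1=-i\big[L_1(I_2w_1)-I_2L_1w_1\big]-(\nabla\!\cdot\!\mathbf J_2)\,w_1 .
$$

Hence $\mathrm{Re}(\bar w_1\partial_\zeta N_1)=\mathbf J_1\cdot\nabla I_2-I_1\nabla\cdot\mathbf J_2$. This and its counterpart for beam 2 are Eq. (15).

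Theorem 1 with $p=1$ gives

$$
\mathcal E=E_1-\|f_1^+\|_{L^2}^2-\delta\int\rho_1\big|_{s=\infty}\,dt\,d\mathbf r+O\big(\kappa\delta^2+\kappa|t_{20}|^{-m}\big).
$$

The first two terms equal $\mathcal E_0$ by Eq. (14). For the third, let $\tau_1\to-\infty$ and then $t_1\to\infty$ in Eq. (B2). Dominated convergence applies, because $\rho_1$ decays rapidly in $(t,\mathbf r)$ uniformly in $s$, and the $S_j$ decay rapidly in all variables. The result is Eq. (17). ∎

## Appendix C: Proof of Theorem 3

### 1. Spatial dimension 3

Put $y=\pi r^2/\kappa$ and $\lambda_j=\kappa/(\pi W_j^2)$. Then

$$
\mathcal E_0=\int_0^\infty\Lambda\big(E_1\lambda_1e^{-\lambda_1y},E_2\lambda_2e^{-\lambda_2y}\big)\,dy,
$$

where

$$
\lambda_1=\frac{\kappa_*/\pi}{W_{10}^2/\nu+\nu W_{20}^2},\qquad \lambda_2=\frac{\kappa_*/\pi}{W_{20}^2/\nu+\nu W_{10}^2}.
$$

Since $\Lambda\le F_1F_2$,

$$
0<\mathcal E_0\le\frac{\kappa_*E_1E_2}{\pi(W_{10}^2+W_{20}^2)(\nu+1/\nu)} .\tag{C1}
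$$

Thus $\mathcal E_0$ tends to zero as $\nu\to0$ and as $\nu\to\infty$, and it attains a maximum.

*The derivative at $\nu=1$.* At this point $\lambda_1=\lambda_2=\lambda$, and

$$
(\ln\lambda_1)'=-(\ln\lambda_2)'=c,\qquad c=\frac{W_{10}^2-W_{20}^2}{W_{10}^2+W_{20}^2}.
$$

With $x=\lambda e^{-\lambda y}$, we have $F_j=E_jx$ and $F_1\partial_{F_1}\Lambda-F_2\partial_{F_2}\Lambda=xK(x)$, where

$$
K(x)=\frac{E_1(e^{E_2x}-1)-E_2(e^{E_1x}-1)}{e^{E_1x}+e^{E_2x}-1}.
$$

Differentiation under the integral and integration by parts give

$$
\mathcal E_0'(1)=c\int_0^\infty(1-\lambda y)\,xK(x)\,dy=c\lambda\int_0^\infty y\,x^2K'(x)\,dy .
$$

Moreover,

$$
K'(x)=\frac{e^{(E_1+E_2)x}}{D_\infty^2}\Big[E_2^2(1-e^{-E_1x})-E_1^2(1-e^{-E_2x})\Big].
$$

The function $(1-e^{-Ex})/E^2$ is strictly decreasing in $E$, so $K'$ has the sign of $E_2-E_1$. This proves the last assertion of (a).

*Equal widths.* Here $\lambda_1=\lambda_2=\lambda$ for all $\nu$, and $\lambda$ is largest only at $\nu=1$. We have

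$$
\mathcal E_0=\int_0^1\Big[E_1+E_2-\frac{\ln D_\infty}{x}\Big]_{x=\lambda\sigma}d\sigma .
$$

With $B_j=e^{E_jx}$, the $x$ derivative of the bracket is

$$
\frac{D_\infty\ln D_\infty-B_1\ln B_1-B_2\ln B_2}{x^2D_\infty}.
$$

This is positive by strict convexity of $B\ln B$, since $B_1+B_2=D_\infty+1$ and $1<B_j<D_\infty$. Hence $\mathcal E_0$ is strictly increasing in $\lambda$.

*Equal energies.* Let $E_1=E_2=E$. Equation (14) gives

$$
\Lambda=\sum_{l\ge1}\frac1l(1-e^{-F_1})^l(1-e^{-F_2})^l .
$$

By the Cauchy–Schwarz inequality, $\mathcal E_0\le[H(\lambda_1)H(\lambda_2)]^{1/2}$, where $H(\lambda)$ is the value of $\mathcal E_0$ at $\lambda_1=\lambda_2=\lambda$. Explicitly,

$$
H(e^b)=E\int_0^\infty\!\!\int_0^\infty\Phi\big(Ee^{b-\sigma-\sigma'}\big)e^{-\sigma-\sigma'}d\sigma\,d\sigma',\qquad \Phi(F)=\frac{d\Lambda(F,F)}{dF}=\frac{2(e^F-1)}{2e^F-1}.
$$

The quantity

$$
\frac{F\Phi'(F)}{\Phi(F)}=\frac{F}{e^F-1}\cdot\frac1{2-e^{-F}}
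$$

is positive and decreasing. Thus $\Phi(e^b)$ is increasing and log-concave in $b$, and the integrand of $H$ is jointly log-concave in $(b,\sigma,\sigma')$.

Prékopa's theorem [15] states that integrating a log-concave function over some of its variables gives a log-concave function. Hence $H(e^b)$ is log-concave, and $\mathcal E_0\le H(\sqrt{\lambda_1\lambda_2})$, with equality at $\nu=1$. Finally, $H$ is strictly increasing, and

$$
\lambda_1\lambda_2=\frac{(\kappa_*/\pi)^2}{W_{10}^4+W_{20}^4+W_{10}^2W_{20}^2(\nu^2+\nu^{-2})}
$$

is largest only at $\nu=1$. This completes the proof of (a).

### 2. Spatial dimension 2

Now $F_j=\kappa E_jg_j$, where $g_j(x)=\pi^{-1/2}W_j^{-1}e^{-x^2/W_j^2}$ and $x$ is the transverse coordinate. Equation (14) implies

$$
\min(F_1,F_2)-\ln2\le\Lambda\le\min(F_1,F_2).
$$

By dominated convergence, at fixed $\nu$,

$$
\lim_{\kappa_*\to\infty}\mathcal E_0(\nu)=\int\min(E_1g_1,E_2g_2)\,dx .
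$$

At $\nu=1$ we have $g_1=g_2$, and the limit equals $E_2$. At $\nu=2$ we have $W_2>W_1$, so $E_1g_1<E_2g_2$ for large $|x|$, and the limit is smaller than $E_2$. Therefore $\mathcal E_0(1)>\mathcal E_0(2)$ for large $\kappa_*$.

At fixed $\kappa_*$, the bound $\Lambda\le F_1F_2$ gives $\mathcal E_0\to0$ as $\nu\to0$. This proves (b).

### 3. The exact amplitude shift

In both cases there are $0<\nu_1<1<\nu_2$ with $\mathcal E_0(1)>\max\{\mathcal E_0(\nu_1),\mathcal E_0(\nu_2)\}$. On $[\nu_1,\nu_2]$, both $\kappa$ and $z_c=\nu W_{10}W_{20}/(2d)$ are bounded, and $\delta=\nu/v_*=O(1/|t_{20}|)$. Theorem 2 gives

$$
|\mathcal E-\mathcal E_0|\le C\kappa_*/|t_{20}|
$$

uniformly on this interval. For large $|t_{20}|$, the same strict inequality therefore holds for $\mathcal E$.

The solution at finite $s$ depends continuously on $\nu$, and by (A8) it converges uniformly as $s\to\infty$. Thus $\mathcal E$ is continuous and has a maximum in the interior of the interval.

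For $n=3$, the bound $\Lambda\ge F_1F_2e^{-F_1-F_2}$ gives $\mathcal E_0(1)\ge c_0\kappa_*$ for $0<\kappa_*\le\kappa_0$, with $c_0>0$. By (C1), we can choose $\nu_1$ and $\nu_2$ independently of $\kappa_*$ so that the endpoint values are at most $c_0\kappa_*/2$. The threshold for $|t_{20}|$ is then uniform, which proves (c). ∎
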